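# Non-crossing Steiner trees and tours: breaking the 5/3 barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points of $k$ colors in the plane, we seek $k$ pairwise non-crossing Steiner trees, one per color, of minimum total length. For $k=2,3,4$ we obtain approximation ratio $(k+1)/3+\varepsilon$ in time $2^{O(1/\varepsilon)}\,n\log^{O(1)}n$. This gives a near-linear-time approximation scheme for two colors, and it improves the best ratios for three and four colors from $5/3$ to $4/3$ and from $3$ to $5/3$. We also improve the ratio for three non-crossing tours from $5/3$ to $4/3$. For every fixed number of trees we obtain ratio $2k/3+2+\varepsilon$. Finally, we prove that for three trees the ratio $4/3$ is optimal among solutions that cross the lines of a grid only a few times.

## 1. Introduction

The input consists of disjoint nonempty sets $P_1,\dots,P_k\subset\mathbb R^2$ with $n$ *terminals* in total. The *colored non-crossing Euclidean Steiner forest* problem ($k$-CESF) asks for pairwise non-crossing trees of minimum total length, the $c$-th of which contains $P_c$. The problem $k$-ETSP asks for closed tours instead of trees.

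**Previous results.** Efrat et al. [7] introduced $k$-CESF. Bereg et al. [4] gave a PTAS for $k=2$ and asked whether it can be made to run in near-linear time. They also gave the ratios attributed to them in the table, and an $O(\sqrt n\log k)$-approximation.

For tours, Dross et al. [6] gave a near-linear-time approximation scheme for $k=2$. Baligács et al. [2] obtained $5/3+\varepsilon$ for $k=3$, and remarked that $5/3$ could be a natural barrier for both three-color problems. Bauer and Haunert [3] recently obtained $k+\varepsilon$ for $k$ tours.

| Problem | Best previous result | This paper |
|---|---|---|
| 2-CESF | $1+\varepsilon$ in time $n^{O(1/\varepsilon)}$ [4] | $1+\varepsilon$ in time $2^{O(1/\varepsilon)}n\log^{O(1)}n$ |
| 3-CESF | $5/3+\varepsilon$ [4] | $4/3+\varepsilon$ |
| 3-ETSP | $5/3+\varepsilon$ [2] | $4/3+\varepsilon$ |
| 4-CESF | $3+\varepsilon$ [4] | $5/3+\varepsilon$ |
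| $k$-CESF, $k$ fixed | $k+\varepsilon$, and $k-1+\varepsilon$ for even $k$ [4] | $2k/3+2+\varepsilon$ |

**Theorem 1.** Let $0<\varepsilon<1$.

**(a)** For $k$-CESF with $k\in\{2,3,4\}$, and for $k$-ETSP with $k=3$, a randomized algorithm finds a $\big(\frac{k+1}{3}+\varepsilon\big)$-approximation with probability at least $2/3$ in time $2^{O(1/\varepsilon)}n\log^{O(1)}n$. A deterministic algorithm achieves the same ratio in time $2^{O(1/\varepsilon)}n^{O(1)}$.

**(b)** For every fixed $k\ge5$ and fixed $\varepsilon$, $k$-CESF has a deterministic polynomial-time $\big(\frac{2k}{3}+2+\varepsilon\big)$-approximation.

Part (b) improves on [4] for $k=7$ and all $k\ge 9$. We do not obtain a PTAS for three colors. The next theorem shows that such a PTAS cannot restrict itself, as Arora's scheme [1] does, to solutions with polylogarithmically many crossings on the lines of a coarse grid.

**Theorem 2.** There are 3-CESF instances $I_q$, $q\to\infty$, with $O(q^5)$ terminals and diameter $2+o(1)$, for which the following holds for every fixed $s\in(0,1/4)$. If a solution meets each line of some square grid of spacing $s$ in $o(q)$ points, then its length is at least $\frac43(1-2s-o(1))\,\mathrm{OPT}$.

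**Method and credits.** Our main tool is Proposition 4, which bounds the number of strands in any prescribed family of thin rectangles. It has two ingredients.

- The first is a rewiring lemma for any number of colors (Lemma 3). Its cases $d=1,2$ for trees appear in [4], and related patching lemmas for tours appear in [2, 6].
- The second is a cheap way to make that lemma applicable everywhere at once. It refines the shells of [4, 7]. For up to four colors we use partial shells and average over the ways of placing them.

The algorithm uses Arora's shifted dissection [1] with the sparsity-sensitive portals of Kisfaludi-Bak, Nederlof and Węgrzycki [8], as [6] does. Theorem 2 is a quantitative version of the spiral example in [4].

## 2. Conventions

We treat $k$ as a constant and use the real RAM with the floor function.

A *network* is a connected plane graph with straight edges. A *solution* consists of pairwise disjoint networks $N_c\supseteq P_c$. Cycles can be removed at the end. As in [2], OPT is the infimum of the total length, since networks that touch without crossing can be pulled apart at arbitrarily small cost. We assume that some $P_c$ has at least two points.

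For tours the networks must be *Eulerian*: edges have multiplicity 1 or 2, all degrees are even, and length is counted with multiplicity. Such a network has a non-crossing Euler tour (see, e.g., [3]). An arbitrarily small perturbation therefore turns it into a simple closed polygon through its terminals.

Let $X$ be a connected polygonal set and $\Phi$ one of its faces. The *contour* of $X$ in $\Phi$ is the boundary curve, inside $\Phi$, of a thin regular neighborhood of $X$. It is a simple closed polygon that runs once along every edge side facing $\Phi$. We omit length errors that vanish as the neighborhoods get thinner.

For numbers $m_1,\dots,m_k\ge 0$, put
$$E(m)=\sum_{c=1}^k\sum_{c'=1}^k\min(m_c,m_{c'}).$$

We use the **shell algorithm** ([7]; see the proof of Theorem 1 in [4]). Given possibly crossing trees of lengths $m_c$ spanning the sets $P_c$, it computes in polynomial time a $k$-CESF solution of length at most $E(m)\le k\sum_c m_c$.

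A *gate* is a segment that contains no terminal and meets the solution in finitely many transversal crossings, which include its endpoints. The edges crossing it are its *strands*. Their colors, in order, form its *word*. A *gap* is the part of a gate between two consecutive strands.

## 3. The zigzag lemma

**Lemma 3.** Let $\sigma$ be a gate with word
$$c_0\,c_1\cdots c_{d-1}\,c_d\,c_{d-1}\cdots c_1\,c_0\,c_1\cdots c_d ,$$
where $d\ge1$ and $c_0,\dots,c_d$ are distinct. The solution can be redrawn in an arbitrarily thin neighborhood of $\sigma$, using $O(d)$ segments and keeping the first and last strands, so that the word becomes $c_0c_1\cdots c_d$. Eulerian networks remain Eulerian.

*Proof.* Let $\sigma$ be horizontal. Divide it from left to right into three *passes* of $d$ gaps each. Passes 1 and 2 meet at a *turning strand* of color $c_d$. Passes 2 and 3 meet at a turning strand of color $c_0$. Colors that do not occur in the word play no role.

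*Separating curves.* For $1\le t\le d$, let $X_t$ be the union of the networks of $c_0,\dots,c_{t-1}$ and the gaps between them. Define $Y_t$ in the same way from $c_t,\dots,c_d$. These sets are connected and disjoint. Let $\gamma_t$ be the contour of $X_t$ in the face containing $Y_t$.

Since $X_t\subset X_{t+1}$, we can use nested neighborhoods, so the curves $\gamma_t$ are disjoint. Each $\gamma_t$ separates $X_t$ from $Y_t$ and crosses each pass exactly once. The curves therefore cut the sphere into a disk $A_0$, annuli $A_1,\dots,A_{d-1}$, and a disk $A_d$, with $N_{c_t}\subset A_t$.

Orient $\gamma_t$ with $X_t$ on its left. It crosses passes 1 and 3 upward and pass 2 downward. The passes cut across every annulus, so all the curves meet them in the same cyclic order. Reflecting the picture in the line of $\sigma$ reverses this order, so we may assume that it is $1,2,3$.

*Rewiring.* Remove a short piece around $\sigma$ from every strand except the first and the last. For $0<t<d$, let $u^t_i$ and $l^t_i$ be the upper and lower loose ends of color $c_t$ on pass $i$. Draw the following paths.

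1. Above $\sigma$, join $u_2^t$ to $u_3^t$ for $0<t<d$. Also join the upper end of the turning strand of color $c_d$ to the last strand. These paths are nested.
2. Below $\sigma$, join $l_1^t$ to $l_2^t$ for $0<t<d$. Also join the lower end of the turning strand of color $c_0$ to the first strand. These paths are nested too.
3. Join $u_1^t$ to $l_3^t$ for $0<t<d$ by parallel descending paths that run between the two nested families.

The paths are disjoint, and the new word is $c_0\cdots c_d$.

*Connectivity.* Let $0<t<d$. The passes cut $A_t$ into three sectors. By the cyclic order and the crossing directions, the sectors contain the pairs of ends
$$\{u_1^t,u_2^t\},\qquad\{l_2^t,l_3^t\},\qquad\{u_3^t,l_1^t\}.$$
The old network was connected. Hence every piece of it contains a loose end, and in at least two sectors the two ends are connected. These three pairs and the three new paths form the 6-cycle $u_1u_2u_3l_1l_2l_3$. At most one link of this cycle is missing, so the new network is connected.

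Passes 1 and 2 together cut the disk $A_d$ in two. The part on the upper side of this cut is bounded by the arc of $\gamma_d$ from pass 1 to pass 2, and this arc avoids pass 3. So the last strand lies in the other part, where it is connected to the lower end of the turning strand. Step 1 connects it to the upper end as well. The argument for $c_0$ is symmetric.

*Parity.* The faces of an Eulerian network can be split into two classes so that an edge separates different classes exactly when its multiplicity is 1.

For $0<t<d$, each of the three strands of color $c_t$ lies between the face containing $N_{c_{t-1}}$ and the face containing $N_{c_{t+1}}$. So the three strands have the same multiplicity, and we give it to the new paths. A turning strand has the same face on both sides, so its multiplicity is 2. We give multiplicity 2 to the path attached to it. All degrees stay even. ∎

## 4. Few strands in every bundle

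A *bundle* is a closed rectangle without terminals that the solution meets only in parallel *strands*. The strands run lengthwise from one end of the rectangle to the other and avoid its other two sides. The *length* of the bundle is measured along the strands and its *width* across them.

**Proposition 4.** Let $F$ be a solution consisting of trees or of simple closed polygons. Fix pairwise disjoint bundles of width at most $\omega$ and total length $\Lambda$, with $\nu$ strands in all. Mark finitely many cross-sections of the bundles, other than their ends. Let $m_c$ be an upper bound on the length of $N_c$ outside the bundles, and let $M=\sum_c m_c$. Assume one of the following:

- **(a)** the problem is one of those in Theorem 1(a), and $\alpha=(k+1)/3$;
- **(b)** the problem is $k$-CESF with $k\ge5$, $\alpha=2k/3+2$, and $E(m)>\alpha M$.

Then some solution $F'$ crosses every marked cross-section transversally in at most $2k^2$ points and has length at most
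$$\alpha M+2k^2\Lambda+O_\nu(\omega).$$
Outside the interiors of the bundles, $F'$ lies in an arbitrarily small neighborhood of $F$. For tours, $F'$ consists of simple closed polygons.

In the proof, the *cost* $\|X\|$ of a drawing $X$ is its length outside the bundles. The *gate of a bundle* is its middle cross-section, trimmed to the outermost strands.

We first *merge* equal neighbors. If two consecutive strands of a gate have the same color, we replace them near the gate by one strand that forks on both sides. For tours, this strand gets the multiplicity that keeps degrees even. For trees, we then break all cycles by deleting tiny arcs away from gates and terminals.

Let $H$ be the simple graph on the colors in which two colors are adjacent if some gap joins them. Sections 4.1 and 4.2 produce a solution of cost at most $\alpha M$ in which $H$ is a disjoint union of paths. Section 4.3 completes the proof.

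### 4.1 Case (a): partial shells

Let $y$ be a non-isolated color whose neighbors in $H$ all lie in one face of $N_y$. This always holds for trees. For three tours it holds when $H$ is a triangle, because a gap then joins the other two colors.

Let $C_y$ be the contour of $N_y$ in that face. It crosses each gap at $y$ once and meets the gates nowhere else.

For a tree, $\|C_y\|\le2m_y$. For an Eulerian network, $\|C_y\|\le m_y$, because an edge with the same face on both sides has multiplicity 2. For tours we add every new curve with multiplicity 2. So in both problems, adding all of $C_y$ costs at most $2m_y$.

Orient $C_y$ and cut it just after each crossing with a gap. Each resulting arc crosses exactly one gap. The *type* of the arc is the color at the other end of that gap.

For a neighbor $x$ of $y$, we **wrap $y$ by $x$** by adding to $N_x$ all arcs whose type is not $x$. Every maximal run of these arcs starts just after an $xy$-gap. We attach the run to $N_x$ by a segment parallel to that gap, which lies in a bundle and costs nothing.

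The wrap turns every gap $yz$ with $z\ne x$ into $yxz$. Afterwards $y$ is adjacent only to $x$, and $x$ has inherited the other neighbors of $y$. Write $w(y,x)$ for the added cost. Each arc is omitted for exactly one choice of $x$, so
$$\sum_{x\sim y}w(y,x)\le 2(\deg_H y-1)\,m_y. \tag{1}$$

If $H$ is already a union of paths, we do nothing. This covers $k=2$.

**A triangle, possibly with an isolated fourth color.** Each of the six possible wraps turns the triangle into a path. By (1), their costs sum to at most $2M$, so one of them costs at most $M/3$. This covers $k=3$.

Five graphs remain, all connected on four vertices. For each we need an added cost of at most $2M/3$.

If $ab$ and $cd$ are disjoint edges, then wrapping $a$ by $b$ and afterwards $d$ by $c$ produces the path $a,b,c,d$. The first wrap changes neither $C_d$ nor which of its arcs have type $c$. So the two wraps together cost $w(a,b)+w(d,c)$.

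**The complete graph.** Choose a uniformly random perfect matching and orient its two edges at random. Each wrap is used with probability $1/6$. By (1), the expected cost is at most $4M/6$.

**A 4-cycle, with or without one chord.** Let $a,d$ be nonadjacent, so that each has exactly the neighbors $b,c$. There are three options:

- wrap $a$ by $b$ and $d$ by $c$;
- wrap $a$ by $c$ and $d$ by $b$;
- wrap $b$ by $a$ and $c$ by $d$.

By (1), the first two options together cost at most $2m_a+2m_d$. The third costs at most $2m_b+2m_c$. So one option costs at most $2M/3$.

**A triangle $bcd$ with a pendant edge $ab$.** Wrapping $c$ by $d$ gives a path at cost at most $2m_c$. Wrapping $d$ by $c$ gives one at cost at most $2m_d$.

For a third option, let $X$ be the union of $N_a$, $N_b$ and all $ab$-gaps. A gap joins $N_c$ and $N_d$, so they lie in one face of $X$. Give color $c$ to the contour of $X$ in that face. It meets the gates only in the $bc$-gaps and $bd$-gaps, which become $bcc$ and $bcd$. Merging equal neighbors attaches the contour to $N_c$ and gives the path $a,b,c,d$. This costs at most $2m_a+2m_b$.

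The three costs again sum to at most $2M$.

**A star with center $b$.** For each leaf $y$, the contour $C_b$ has an arc of type $y$ that starts just after a gap to a different leaf $x$. Add this arc to $N_x$, attached as in a wrap, but stop it just before its $by$-gap. Continue parallel to that gap until $C_y$ is reached, and add all of $C_y$.

Every gap $yb$ becomes $yxb$, so $H$ becomes a path. The three choices of $y$ use different arcs of $C_b$, so their costs sum to at most $2M$.

In all these cases, a contour crosses a middle cross-section outside its gate only next to the two end strands of the gate. We have used at most two contours, and at most one if $k=3$. So each bundle has at most four crossings outside its gate, and at most two if $k=3$.

### 4.2 Case (b): two nested families of shells

*An auxiliary tree.* By tiny perturbations, assume that each $N_c$ has an edge and has maximum degree at most 3. For each edge of a spanning forest of $H$, join the two trees by a *link*, which is a segment parallel and very close to one of their common gaps. Links cost nothing.

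This gives one plane tree for each component of $H$. Join these plane trees by abstract edges of length zero into a single tree $T$, keeping all degrees at most 3.

Mark one terminal of each color. Choose a vertex $z$ such that every component of $T-z$ contains at most $k/2$ marks. Let $o$ be the color of $z$. Let $T_1,T_2,T_3$ be the branches at $z$, each including $z$; a branch may be trivial. Every color other than $o$ lies in a single branch.

Let $n_i\le k/2$ be the number of these colors in $T_i$. Add 1 to the smallest $n_i$ and divide all three numbers by $k$. After renumbering, this gives
$$\tfrac12\ge x_1\ge x_2\ge x_3>0,\qquad x_1+x_2+x_3=1,\qquad n_i\le kx_i .$$

Order the colors $c\neq o$ in each branch so that each is attached, by a link or an abstract edge, to $N_o$ or to an earlier color.

*The construction.* Choose distinct indices $i,j$, and let $l$ be the third. The *first list* consists of the colors of $T_i$ followed by those of $T_j$. The *second list* consists of the colors of $T_l$.

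For $c\ne o$, let $S_c$ consist of the part of $N_o$ in the branch of $c$, together with the earlier colors of that branch and their attachments. If $c$ lies in $T_j$, also include all of $T_i$. In the second list, remove a tiny neighborhood of $z$. Finally, keep only the part of $S_c$ that lies in the plane tree containing $N_c$.

Within each plane tree, the sets $S_c$ are subtrees that increase along each list. Subtrees from different lists are disjoint. We now replace the networks as follows.

- The new network of $c\ne o$ is $N_c$ together with the contour of $S_c$, if $S_c$ is nonempty. The two are joined by the part of the attaching link that lies outside this contour. Contours are drawn at distances that increase along each list.
- The new network of $o$ is the contour of its whole plane tree, drawn at a still larger distance. A homeomorphism of the drawing, supported in tiny disks around the terminals of color $o$, moves this contour onto those terminals.

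The new networks are connected and disjoint. Arrange the colors in a line: the first list, then $o$, then the second list reversed. Restrict this order to the colors of one plane tree.

Each old strand in that plane tree has become a sequence of strands that walks in this order from the outermost color inward and back, possibly repeating a letter. All old strands of a gate belong to one plane tree. So after we enlarge the gates to include the new strands and merge equal neighbors, $H$ is a union of paths.

*The cost.* Let $\mu_i$ be the sum of $m_c$ over the colors $c\neq o$ in $T_i$. Put $\tau_i=\mu_i+\|T_i\cap N_o\|$, so that $\sum_i\tau_i\le M$. Let $E_i$ be the sum of $\min(m_c,m_{c'})$ over ordered pairs of these colors, including $c=c'$. Then $E_i\le n_i\mu_i\le kx_i\tau_i$. Within branch $i$,
$$\sum_c\Big(m_c+2\sum_{c'\text{ before }c}m_{c'}\Big)\le\sum_{c,c'}\max(m_c,m_{c'})=2n_i\mu_i-E_i .$$
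Hence the choice $(i,j)$ gives a solution of cost at most
$$2M+\sum_{b=1}^3(2kx_b\tau_b-E_b)+2kx_j\tau_i. \tag{2}$$

Put $y=(2-x_1)/3\ge 1/2$. For $(i,j)=(1,3),(2,3),(3,2)$, let $p_{ij}=(y-x_i)/(2x_j)\ge0$. Then
$$p_{13}+p_{23}+p_{32}=1+\frac{1-2x_1}{6}\Big(\frac1{x_3}-\frac1{x_2}\Big)\ge1 .$$
So for one of these three choices, the last term of (2) is at most $k\sum_b(y-x_b)\tau_b$. The cost $C$ of that choice satisfies
$$C\le2M+\sum_b\big(k(y+x_b)\tau_b-E_b\big). \tag{3}$$

Let $f_b(t)$ count the colors $c\ne o$ in $T_b$ with $m_c>t$, so that $E_b=\int_0^\infty f_b^2$. Pairs involving $o$ contribute at most $2M$ to $E(m)$. By Cauchy–Schwarz,
$$E(m)\le2M+\int_0^\infty(f_1+f_2+f_3)^2\le2M+\sum_b E_b/x_b. \tag{4}$$

Add $x_1$ times (4) to (3), and use $(x_1/x_b-1)E_b\le k(x_1-x_b)\tau_b$. This gives
$$C+x_1E(m)\le2(1+x_1)M+k(y+x_1)M=(1+x_1)\,\alpha M .$$
Since $E(m)>\alpha M$, we conclude that $C<\alpha M$.

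### 4.3 Shortening the words

Every gate word is now a walk on a path with at most $k$ vertices. Let $a_1,a_2,\dots$ be the numbers of steps in its maximal monotone runs, so $1\le a_i\le k-1$.

If $a_{i-1}\ge a_i\le a_{i+1}$, then part of the gate satisfies Lemma 3 with $d=a_i$. Applying the lemma costs nothing and leaves a shorter walk on the same path.

When no such $i$ remains, the sequence $(a_i)$ consists of a strictly increasing part followed by a strictly decreasing part. Each value occurs at most twice, so the word has at most $k(k-1)+1$ letters. Including the crossings outside the gate, and counting multiplicities for tours, each middle cross-section is crossed at most $2k^2$ times. For three tours, the count is $2(7+2)=18$.

The drawing inside the bundles has $O_\nu(1)$ segments. In each bundle, apply a piecewise linear homeomorphism of the lengthwise coordinate that fixes both ends. Choose it to stretch a thin slab around the middle cross-section over almost the whole bundle, including all marked cross-sections. It squeezes everything else to within $\omega$ of the ends.

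The stretched strands have total length at most $2k^2\Lambda+O_\nu(\omega)$, and the squeezed parts have length $O_\nu(\omega)$. For tours, finally perturb the networks into simple closed polygons. This proves Proposition 4. ∎

## 5. A structured solution

Let $\alpha$ be the ratio in Theorem 1 without the $\varepsilon$, and let $r=\Theta(1/\varepsilon)$ be a sufficiently large integer. Fix a solution $F$, consisting of trees or simple closed polygons, of length $|F|\le(1+1/r)\mathrm{OPT}$.

In case (b), we also run the shell algorithm on near-optimal Steiner trees of the individual colors, computed by Arora's PTAS [1]. If $E(|N_1|,\dots,|N_k|)\le\alpha|F|$, its output already proves Theorem 1(b), because $E$ is monotone and homogeneous. So in case (b) we assume the opposite strict inequality.

### 5.1 Dissection and portals

Let $\Delta>0$ be the largest side of the bounding boxes of the sets $P_c$. Applying the shell algorithm to minimum spanning trees, and doubling for tours, shows that $\Delta\le\mathrm{OPT}\le3kn\Delta$.

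Put $u=\Delta/(nr^2)$. Let $h$ be minimal with $L:=2^hu\ge200kn\Delta$. Then $h=O(\log(nr))$.

Tile the plane by *root squares* of side $L$, shifted by a uniformly random vector in $[0,L)^2$. Recursively split into four every square that contains a terminal and has side greater than $u$. Discard the empty root squares. This leaves $O(nh)$ squares.

A *wall* is a common side of two sibling squares. Walls have disjoint relative interiors, and every side of a square lies in a wall or in a root boundary. Orient all walls and sides rightward or upward. Almost surely, no terminal or vertex of $F$ lies on a side, and no corner lies on $F$.

Let $K(1)$ be the least power of two that is at least $r^2h$. For $2\le g\le r$, let $K(g)$ be the least power of two that is at least $r^2/g$. Then $K$ is non-increasing and $K(g)\ge r$. For a side $S$, let $\mathrm{Grid}(S,g)$ consist of the starting points of the $K(g)$ equal parts of $S$.

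On a wall $W$ of length $\ell$, divide the crossings of $F$ into groups by splitting wherever consecutive crossings are more than $\ell/r$ apart. There are $g\le r$ groups.

The *portal* of a group is the last point of $\mathrm{Grid}(W,g)$ before its first crossing. The *interval* of the group runs from the portal to its last crossing. Since $K(g)\ge r$, the intervals on $W$ are disjoint.

The following estimate follows the analysis in [8].

**Lemma 5.** The expected total length of all intervals is at most $18|F|/r$.

*Proof.* Consider vertical walls. For $z\in F$, let $\pi(z)$ be the distance to the next point of $F$ vertically below $z$, or $\infty$ if there is none. Put
$$\varphi_\ell(z)=\frac{\ell}{r^2h}+4\min\Big(\pi(z),\frac{\ell^2}{r^2\pi(z)}\Big).$$

The intervals on a wall of length $\ell$ have total length at most $g\ell/K(g)+\sum\pi(z)$. Here the sum is over crossings that are not first in their group, and each of these has $\pi(z)\le\ell/r$.

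If $g=1$, the term $g\ell/K(g)$ is at most $\ell/(r^2h)$. If $g\ge2$, let $z_2,\dots,z_g$ be the first crossings of the later groups. They satisfy $\pi(z_i)>\ell/r$ and $\sum_i\pi(z_i)\le\ell$. By Cauchy–Schwarz,
$$\frac{g\ell}{K(g)}\le\frac{4(g-1)^2\ell}{r^2}\le\frac{4\ell^2}{r^2}\sum_{i=2}^g\frac1{\pi(z_i)}.$$
In both cases the total is at most the sum of $\varphi_\ell$ over the crossings on the wall.

Vertical walls of length $\ell$ lie on lines of spacing $2\ell$ with a uniformly random offset. Their expected contribution is therefore at most
$$\int\sum_{z\in F,\ z_x=x}\frac{\varphi_\ell(z)}{2\ell}\,dx .$$
Summing over the $h$ dyadic values of $\ell$ gives two geometric series:
$$\sum_\ell\frac{\varphi_\ell(z)}{2\ell}=\frac1{2r^2}+\frac2r\sum_\ell\min\Big(\frac{r\pi(z)}{\ell},\frac{\ell}{r\pi(z)}\Big)\le\frac9r .$$
Finally, $\int\#\{z\in F:z_x=x\}\,dx\le|F|$. Horizontal walls are symmetric. ∎

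The probability that $F$ meets a root boundary is at most $2|F|/L\le0.06$. By Markov's inequality, with probability at least $2/3$ the shift is *good*: $F$ avoids the root boundaries, and the intervals have total length at most $72|F|/r$.

### 5.2 Moving crossings to portals

Write $p^+$ for a position just after the point $p$ on an oriented side, and $p^-$ for a position just before it. An *allowed set of sites* on a side $S$ from $a$ to $b$ consists of $a^+$, $b^-$, and $p^+$ for $g$ points $p\in\mathrm{Grid}(S,g)$, for some $0\le g\le r$.

**Lemma 6.** Fix a good shift. For every sufficiently small $\delta>0$, there is a solution $F'$ of length at most $(\alpha+O(1/r))|F|$ that avoids the root boundaries and has the following property. Every side of every square has an allowed set of sites such that $F'$ crosses the side only within $\delta$ of these sites, in the indicated direction, and at most $4k^2$ times per site.

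*Proof.* Move the start of every interval forward by $\delta/2$. The intervals are now disjoint compact subsets of the relative interiors of walls. Take disjoint neighborhoods of them of thickness $\omega\ll\delta$.

Inside the neighborhood of an interval $J$, reroute each crossing edge. It runs parallel to the wall back to the start of $J$, crosses the wall there, and returns on the other side. These detours can be nested, so the result is again a solution. A detour crosses another wall only if that wall ends on $J$, and then it does so within $\omega$ of that endpoint.

Subdivide $J$ at its original crossings. Along each part of $J$, and on each side of the wall, enclose the parallel detours in one bundle, leaving out a length $O(\omega)$ at both ends. Enclose the crossings at the start of $J$ in one more tiny bundle.

These bundles are disjoint, have width $O(\omega)$, and have total length at most $144|F|/r+O(\omega)$. Outside them, color $c$ has length at most $|N_c|+O(\omega)$. The implied constants and the number of strands do not depend on $\omega$. Every crossing with a wall lies on an interior cross-section of a bundle.

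Mark these cross-sections and apply Proposition 4 with $\omega$ sufficiently small. The resulting solution $F'$ has the claimed length. It avoids the root boundaries and meets walls only in marked cross-sections. Each wall meets one bundle per portal and at most one further bundle at each end. So each site has at most $4k^2$ crossings.

Finally, let $S$ be a side contained in a wall $W$ with $g$ groups. Suppose that $S$ without its last point contains $g'\ge1$ portals. Then $g'\le g$, so $|W|/K(g)$ is an integer multiple of $|S|/K(g')$. So is the offset of $S$ within $W$. Hence these portals lie in $\mathrm{Grid}(S,g')$. ∎

## 6. The algorithm: proof of Theorem 1

**States.** A state of a square $Q$ specifies:

- an allowed set of sites on each side;
- a word of at most $4k^2$ colors at each site, whose letters we regard as distinct points in order along $\partial Q$;
- a non-crossing partition of all letters into monochromatic *blocks*, each of size two in the case of tours.

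If a color has a terminal in $Q$ but no letter, we require all its terminals to lie in $Q$. We then give the state one additional *empty block* of that color. Root squares must have no letters.

The number of allowed sets on a side is at most
$$1+K(1)+\sum_{g=2}^r\binom{K(g)}g\le1+2r^2h+\sum_{g=2}^r\Big(\frac{2er^2}{g^2}\Big)^g=h\,2^{O(r)} .$$
A state has $O(r)$ letters, and $t$ letters have at most $4^t$ non-crossing partitions. So a square has $h^42^{O(r)}$ states.

**Recurrence.** States of a square and of its four children are *compatible* if both of the following hold.

1. The children have the same letters at the same sites along their common walls, and their remaining letters are exactly those of the parent.
2. Uniting the children's blocks that share a letter, and then forgetting the letters on the four walls, gives exactly the parent's blocks. Empty blocks are counted with multiplicity.

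The value of a state of an unsplit square (a *leaf*) is zero if the leaf contains a terminal. For an empty leaf, it is the sum over all blocks of the length of a $(1+1/r)$-approximate Steiner tree of the block's sites. For tours, that tree is a segment.

A block has $O(r)$ sites, so an optimal tree has $O(r)$ Steiner points. Rounding them to a grid of $r^{O(1)}$ points in the block's bounding box loses a factor of at most $1+1/r$. The Dreyfus–Wagner algorithm [5] solves Steiner tree with $t$ terminals in a graph in $3^t$ times polynomial time. So a suitable tree is found in time $2^{O(r)}$.

Bottom-up dynamic programming finds a compatible assignment of states of minimum total leaf value, or reports that none exists. It takes time $2^{O(r)}nh^{O(1)}$.

For a good shift, the solution $F'$ of Lemma 6 defines a compatible assignment whose blocks in $Q$ are the components of $F'\cap Q$. Letting $\delta\to0$ shows that the minimum value is at most $(\alpha+O(1/r))\mathrm{OPT}$.

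**Drawing an assignment.** Place the letters on each wall at distinct points very close to their sites, in the prescribed order. Each letter belongs to exactly two leaves.

In an empty leaf, extend the letters radially inward to a strictly convex curve very close to the boundary. The partition is non-crossing, so the convex hulls of the moved blocks are disjoint. Extend each block's tree to its moved points, and project its vertices onto the block's hull. Projection does not increase length. For tours, simply draw the segment between the two moved points. The total length exceeds the value of the leaf by an arbitrarily small amount.

A leaf $Q$ with $n_Q\ge1$ terminals has side $u$. There we draw as follows.

1. Lead its letters along the boundary to one corner, where they form a cable of $O(r)$ parallel strands.
2. For each empty block, add one strand at the side of the cable. For tours, add a thin closed loop instead.
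3. Lead the cable along a simple path through the terminals, in lexicographic order. Every terminal's color occurs in the cable, so a slight sideways shift puts the correct strand on it.
4. At the end of the path, join the strands according to the non-crossing partition.

This has length $O(r\,n_Q\,u)$. The total over all such leaves is $O(rnu)=O(\Delta/r)$.

By compatibility, the pieces of each color form one connected network containing all its terminals. For tours, this network is a simple closed polygon. Different colors are disjoint. For a good shift, the total length is at most $(\alpha+O(1/r))\mathrm{OPT}\le(\alpha+\varepsilon)\mathrm{OPT}$.

**Derandomization.** Up to translation, the dynamic program depends only on the integer vectors $\lfloor(p-a)/u\rfloor$, where $p$ ranges over the terminals and $a$ is the shift. In each coordinate of $a$, these vectors change at $O(n2^h)=(nr)^{O(1)}$ values.

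These values divide $[0,L)^2$ into $(nr)^{O(1)}$ open rectangles, and some rectangle contains a good shift. Try one shift from each rectangle and return the shortest solution found. In case (b), also compare with the output of the shell algorithm. ∎

## 7. The lower bound: proof of Theorem 2

Identify the three colors with $\mathbb Z/3$. The *winding* of a word is the sum of its steps, where a step from $c$ to $c+1$, $c$ or $c-1$ counts $1$, $0$ or $-1$, respectively.

**Lemma 7.** Suppose a simple closed polygon $\Gamma$ meets a three-color solution in finitely many points. Then its cyclic word has winding $-3$, $0$ or $3$.

*Proof.* The word is a closed walk on a triangle, so its winding is three times its net number of traversals of any one edge. If it has no step between colors 0 and 2, the winding is zero.

Otherwise, let $X$ be the union of $N_1$ and all arcs of $\Gamma$ between consecutive letters that both have color 1. An arc of $\Gamma$ outside $X$ joins $N_0$ to $N_2$, so they lie in one face of $X$. The contour $C$ of $X$ in that face crosses $\Gamma$ exactly once for each step into or out of color 1.

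The crossings that belong to steps between colors 1 and 2 are consecutive along $C$. Otherwise, disjoint connected sets would join two interleaved pairs of points on the same side of $C$.

By the Jordan curve theorem, the signs of the crossings with $\Gamma$ alternate along $C$. Hence the numbers of steps $1\to2$ and $2\to1$ differ by at most one. ∎

**The instance.** Put $\eta=q^{-2}$. For $c=0,1,2$, consider the spiral
$$\rho_c(\theta)=1+\eta\Big(c+\frac{3\theta}{2\pi}\Big),\qquad0\le\theta\le2\pi q,$$
in polar coordinates. Place terminals of color $c$ on it at all multiples of $2\pi/q^4$. The three spirals are disjoint, so $\mathrm{OPT}\le(6\pi+o(1))q$.

Let $F$ be a solution as in Theorem 2. We may assume that $|F|\le9\pi q$.

**Most rays meet every turn.** For each $c$ and $\theta$, take the radial segment $|\rho-\rho_c(\theta)|\le\eta/3$ at angle $\theta$. These segments are disjoint and sweep out three tubes. Call $\theta$ *bad for $c$* if its segment misses $N_c$.

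Choose one bad parameter from each interval between consecutive terminals of color $c$ that contains one. Two successive chosen parameters bound a piece of the tube that contains some, but not all, terminals of color $c$. So within this piece, $N_c$ contains a path from the spiral to a long side of the tube. For large $q$, this path has length at least $\eta/4$.

There are therefore $O(|F|/\eta+1)=O(q^3)$ such intervals, and the bad parameters have measure $O(1/q)$. For all directions outside a set of measure $o(1)$, the ray from the origin thus contains $3q$ *chosen points* of $F$. They have radius $1+o(1)$ and carry the colors $(012)^q$ in order.

**These rays have about $q$ further crossings.** Take a generic such ray. Extend the segment spanned by its chosen points in both directions to the nearest grid lines, and call the result $\sigma$. For large $q$, all points of $\sigma$ have radius at least $1-2s$.

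The grid cuts $\sigma$ into $O(1)$ chords of grid cells. Each chord can be closed along the boundary of its cell, which meets $F$ in $o(q)$ points. By Lemma 7, the word on $\sigma$ has winding $o(q)$.

Suppose that $j$ other points of $F$ lie between two consecutive chosen points. The winding between the two is 1 if $j=0$, and at least $-(j+1)$ if $j\ge1$. In both cases it is at least $1-3j$. Each point before the first or after the last chosen point contributes at least $-1$.

So if $\sigma$ has $J$ unchosen points, its winding is at least $3q-1-3J$. Hence $J\ge q-o(q)$, and $\sigma$ meets $F$ at least $4q-o(q)$ times.

Integrating over directions gives
$$|F|\ge(1-2s)(2\pi-o(1))(4q-o(q))\ge\tfrac43\,(1-2s-o(1))\,\mathrm{OPT}.\qquad∎$$
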